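# Short proofs for the hierarchy of hyperlogics, and a corrected decidability boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coenen, Finkbeiner, Hahn and Hofmann ordered eight hyperlogics by expressive power and stated that the ∃\*∀\* fragments of HyperCTL\* and HyperQPTL have decidable satisfiability. We give a short proof of their entire hierarchy. Its hardest separation, which they import from earlier work, reduces to an elementary lemma on maps of finite sets. We also replace their cut-and-pump decision procedure for existential HyperCTL\* by the observation that one only needs to test the full tree. Their two ∃\*∀\* theorems are false as stated. We refute both with one tiling formula and prove corrected versions.

## 1. Results and previous work

The first theorem is the hierarchy of [1], at full strength. The sign < means "strictly less expressive".

**Theorem A.** On sets of traces,

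$$\text{HyperLTL}<\text{FO}[<,E]<\text{HyperQPTL}<\text{S1S}[E].$$

On trees,

$$\text{HyperCTL}^*<\text{MPL}[E]<\text{HyperQCTL}^*=\text{MSO}[E].$$

The separation of HyperCTL\* from MPL[E] is witnessed by a bisimulation-invariant property.

For satisfiability, formulas are in negation normal form, with temporal operators X, U and R. We write Gφ for false R φ and Fφ for true U φ.

**Theorem B.** Satisfiability is decidable for:

1. HyperCTL\* sentences without universal quantifiers;
2. HyperCTL\* sentences in which no existential quantifier occurs under a universal quantifier, in the left argument of U, or in the right argument of R;
3. HyperQPTL sentences without universal trace quantifiers;
4. HyperQPTL sentences in which no existential trace quantifier follows a universal quantifier of either sort.

Theorems 4.2 and 4.7 of [1] claim more: decidability whenever no existential path or trace quantifier lies under a universal path or trace quantifier. Parts 1 and 2 of the next theorem refute these claims.

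**Theorem C.** Satisfiability is undecidable for sentences of each of the following shapes, where ψ, ψ₀, ψ₁ are quantifier-free:

1. $\exists\sigma.\,\mathrm G\,\exists\pi\forall\rho.\,\psi$ in HyperCTL\*;
2. $\forall q\,\exists\pi\forall\rho.\,\psi$ in HyperQPTL;
3. $\forall\pi\exists\rho.\,\psi$ in either logic;
4. $(\forall\rho.\psi_0)\wedge\exists\sigma.\big((\exists\pi\forall\rho.\psi)\ \mathrm U\ \exists\pi.\psi_1\big)$ in HyperCTL\*.

Thus none of the restrictions in B(2) and B(4) can simply be dropped.

### Comparison with earlier proofs

- **HyperCTL\* < MPL[E].** The proof in [1] passes through epistemic logic and invokes Bozzelli, Maubert and Pinchinat [2], who explicitly construct two families of indistinguishable trees. The separation HyperLTL < FO[<,E] is taken from [3]. Section 3 proves both from scratch. It uses essentially the separating property of [2], but one extremal choice replaces their construction.
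- **HyperQPTL < S1S[E].** The proof in [1] encodes counter machines to show that S1S[E] model checking is undecidable. Since the formula varies with the machine, this alone excludes only computable translations. We give an explicit separating property: a rectangle is a square.
- **Existential HyperCTL\*.** Theorem B(1) has the longest proof in [1] (Lemmas 4.5 and 4.6). It uses multidimensional combs, nested frontiers, preserving cuts and pumping. Section 5 needs none of these.

What is new is these three proofs, Theorem C(1), (2), (4), and the resulting correction of the ∃\*∀\* claims. I know of no earlier correction. The routine translations and the parity separation follow [1, 3] and are included for completeness.

For HyperLTL, decidability of ∃\*∀\* and undecidability of ∀∃ are due to Finkbeiner and Hahn [4]. Unrestricted satisfiability is $\Sigma^2_1$-complete for HyperCTL\* [5] and for HyperQPTL [6].

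### Classical facts used

- **(F1)** S1S, the monadic second-order logic of (ℕ,<), is decidable, and each language it defines is accepted by a Büchi automaton [7].
- **(F2)** No FO[<] sentence holds on the word $\{a\}^n\emptyset^\omega$ exactly when $n$ is even [8].
- **(F3)** The two tiling problems stated in Section 7 are undecidable [9, 10].

The two main arguments, in Sections 3 and 5, use none of these facts. No result of [1] or [2] is used anywhere.

## 2. Definitions

Let AP be a finite nonempty set of propositions and let $\Sigma=2^{AP}$. Trace sets are nonempty subsets of $\Sigma^\omega$. Trees are rooted and Σ-labelled. Every node has finite depth and at least one child, and branching may be infinite. Paths are infinite and start at the root.

**HyperCTL\*** has atoms $a_\pi$, Boolean and temporal operators, and path quantifiers. A formula is evaluated at a time $i$ under an assignment Π of paths to variables.

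- The atom $a_\pi$ says that the node of Π(π) at depth $i$ carries $a$.
- Temporal operators move $i$ as in LTL.
- A quantifier ranges over the paths through the depth-$i$ node of the *current path*, which is the path bound by the nearest enclosing path quantifier. An outermost quantifier ranges over all paths.

Sentences are evaluated at time 0. As usual [2, 5], every temporal operator in a sentence lies under a path quantifier. We may assume that bound variables are distinct.

**HyperLTL** consists of the prenex sentences. Their truth depends only on the set of traces, and they are interpreted over trace sets. **HyperQPTL** also allows quantifiers $\exists q,\forall q$ in the prefix. These range over sets of times, tested by atoms $q$. **HyperQCTL\*** extends HyperCTL\* by quantifiers $\exists q,\forall q$ over sets of nodes, tested by atoms $q_\pi$.

**FO[<,E]** and **S1S[E]** are first-order and monadic second-order logic over the points $T\times\mathbb N$ of a trace set $T$. The predicate $P_a$ marks the points carrying $a$, the relation < orders the points of each trace, and $E$ relates points at the same level (time). In S1S[E], using successor in place of < makes no difference.

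**MSO[E]** is monadic second-order logic over the nodes of a tree, with the predicates $P_a$, the ancestor order <, and the equal-level relation $E$. **MPL[E]** restricts its set quantifiers to paths.

## 3. HyperCTL\* cannot synchronise all paths

Consider the property that some level carries $a$ everywhere:

$$\mathrm{Sync}:=\exists x\,\forall y\,\big(E(x,y)\to P_a(y)\big).$$

It belongs to FO[<,E] and to MPL[E]. It depends only on the set of traces of a tree, so it is bisimulation-invariant.

The following lemma uses words of minimal rank, a standard device in the theory of finite semigroups.

**Lemma 1.** Let words over an alphabet $C$ act on the right on finite sets $Q_1,\dots,Q_r$. Suppose that on each $Q_s$ the letter $\mathbf 1\in C$ acts like some other letter, which may depend on $s$. Then there are a word $u$ avoiding $\mathbf 1$ and a word $v$ containing $\mathbf 1$ that act identically on every $Q_s$.

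*Proof.* Choose a word $u_s$ minimising $|Q_su_s|$. By hypothesis, we can choose it without $\mathbf 1$. Extending a word on either side cannot increase the size of its image, so $u=u_1\cdots u_r$ minimises $|Q_su|$ for every $s$.

Now $Q_su\mathbf 1u\subseteq Q_su$, and minimality forces equality. Hence $\mathbf 1u$ permutes each set $Q_su$. Take $v=u(\mathbf 1u)^N$, where $N\ge1$ is a common multiple of the orders of these permutations. ∎

**Proposition 2.** No HyperCTL\* sentence, and hence no HyperLTL sentence, defines Sync.

*Proof.* Let φ be a sentence with $k$ quantifiers. Put $C=\{0,1\}^{k+1}$, and let $\mathbf 0$ and $\mathbf 1$ be the all-zero and all-one letters.

For $w\in C^\omega$, let $S_w$ be the tree consisting of a root with empty label and $k+1$ disjoint rays. The node at depth $i+1$ on ray $j$ carries $a$ iff bit $j$ of $w[i]$ is 1. No other proposition occurs. Then $S_w$ satisfies Sync iff $w$ contains $\mathbf 1$. We identify paths with ray numbers, so that one assignment makes sense in all the trees $S_w$.

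For each subformula occurrence ψ under at least one quantifier, and each assignment Π to the variables in scope there, put

$$L_{\psi,\Pi}=\{w: S_w,\Pi,1\models\psi\}.$$

There are finitely many of these languages. From time 1 on there is no branching, so every quantifier merely copies the current path. Consequently $L_{\psi,\Pi}$ is defined by an LTL formula that mentions only the at most $k$ rays used by Π.

An LTL-definable language $L$ has finitely many residuals $L\cdot x=\{z:xz\in L\}$. Indeed, whether $xz\in L$ depends on $z$ only through the set of subformulas true on $z$. Words act on these residuals on the right. For $L=L_{\psi,\Pi}$, some ray is not mentioned, so $\mathbf 1$ acts like the letter obtained by clearing that ray's bit.

Lemma 1 now gives words $w=u\mathbf 0^\omega$ and $w'=v\mathbf 0^\omega$ that belong to exactly the same languages $L_{\psi,\Pi}$. Thus $S_w$ and $S_{w'}$ agree on all these pairs (ψ,Π) at time 1.

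By induction on subformulas, they also agree at time 0:

- Atoms are false at both roots, and Boolean operators preserve agreement.
- Quantifiers range over the same $k+1$ rays.
- $\mathrm X\alpha$ is determined by α at time 1.
- $\alpha\,\mathrm U\,\beta$ is determined by α and β at time 0 and by $\alpha\,\mathrm U\,\beta$ at time 1. The same holds for R.

So the two trees agree on φ, although only $S_{w'}$ satisfies Sync. ∎

## 4. The rest of Theorem A

### 4.1 From temporal to classical logic

We write out the semantics. Represent the current time by any point $y$ on that level, starting with a minimal point. Translate the temporal operators by

$$
\begin{aligned}
(\mathrm X\alpha)(y)&:=\exists y'\,\big(y'\text{ is an immediate successor of }y\wedge\alpha(y')\big),\\
(\alpha\,\mathrm U\,\beta)(y)&:=\exists y'\ge y\,\big(\beta(y')\wedge\forall z\,(y\le z<y'\to\alpha(z))\big).
\end{aligned}
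$$

Represent a trace by any one of its points, and a path by its set of nodes. In either case, "the point of π on the level of $y$" is first-order definable using $E$. This translates the atoms. A nested path quantifier becomes a quantifier over the paths containing the current path's point on the level of $y$.

A quantified proposition becomes a set variable. For HyperQPTL, the atom $q$ says that this set meets the level of $y$. Finally, paths are the maximal chains of a tree, so they are MSO-definable. We obtain

$$\text{HyperLTL}\le\text{FO}[<,E],\qquad \text{HyperQPTL}\le\text{S1S}[E],$$

$$\text{HyperCTL}^*\le\text{MPL}[E]\le\text{MSO}[E],\qquad \text{HyperQCTL}^*\le\text{MSO}[E].$$

By Proposition 2, the first inclusion in each line is strict.

### 4.2 From classical to temporal logic

Represent a point $x$ by a trace or path $\pi_x$ and a marker $m_x$ that holds exactly once. The marker is the atom $q^x$ on trace sets and $q^x_{\pi_x}$ on trees. Take ≤ as primitive, keep the Boolean operators, and translate

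$$
\begin{aligned}
\exists x\ \cdots&\ \mapsto\ \exists\pi_x\exists q^x.\ \big(\neg m_x\ \mathrm U\ (m_x\wedge\mathrm{XG}\neg m_x)\big)\wedge\cdots,\\
P_a(x)&\ \mapsto\ \mathrm F(m_x\wedge a_{\pi_x}),\\
E(x,y)&\ \mapsto\ \mathrm F(m_x\wedge m_y).
\end{aligned}
$$

On trace sets, translate

$$x\le y\ \mapsto\ \mathrm F(m_x\wedge\mathrm F m_y)\wedge\mathrm G\bigwedge_{a\in AP}(a_{\pi_x}\leftrightarrow a_{\pi_y}).$$

No quantifier lies under a temporal operator, so the result has a prenex form. Hence FO[<,E] ≤ HyperQPTL.

On trees, translate

$$
\begin{aligned}
x\le y&\ \mapsto\ \mathrm F\big(m_x\wedge\mathrm F m_y\wedge\forall r.(r_{\pi_x}\leftrightarrow r_{\pi_y})\big),\\
\exists Y\ \cdots&\ \mapsto\ \exists q^Y\cdots,\\
x\in Y&\ \mapsto\ \mathrm F(m_x\wedge q^Y_{\pi_x}).
\end{aligned}
$$

The subformula beginning with ∀r says that the two paths are now at the same node. All path quantifiers are evaluated at time 0, so they range over all paths. Hence MSO[E] ≤ HyperQCTL\*.

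### 4.3 Parity

On a single trace, or a tree with a single path, $E$ is equality and path quantification is trivial. There FO[<,E] and MPL[E] both reduce to FO[<]. The sentence

$$\exists\pi\exists q.\ q\wedge\mathrm G(q\leftrightarrow\mathrm X\neg q)\wedge\big(a_\pi\ \mathrm U\ (\neg a_\pi\wedge q)\big)$$

holds on $\{a\}^n\emptyset^\omega$ iff $n$ is even. On trees, write $q_\pi$ for the atom $q$. By (F2), FO[<,E] < HyperQPTL and MPL[E] < HyperQCTL\*.

### 4.4 Squares

Identify a trace with a tuple of subsets of ℕ, one for each proposition. The next observation is a parametrised form of the idea behind HyperQPTL model checking [11].

**Lemma 3.** Let $\theta(\bar Z,t)$ be an S1S formula and put $T_{\bar Z}=\{t:\theta(\bar Z,t)\}$. From θ and a HyperQPTL sentence φ, one can compute an S1S formula in $\bar Z$ expressing $T_{\bar Z}\models\varphi$.

*Proof.* Temporal operators are first-order definable over (ℕ,<). Propositional quantifiers are set quantifiers. Trace quantifiers are tuples of set quantifiers relativised to θ. ∎

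For $i<j$, let $t_{i,j}$ be the trace with label $\{a\}$ at positions $i$ and $j$ and empty label elsewhere. For $m,n\ge1$, consider the rectangle

$$T_{m,n}=\{t_{i,j}:0\le i<m\le j<m+n\}.$$

In S1S[E] we can compare levels, and so define:

- the trace $t_{0,m}$, whose two marks are both earliest;
- the trace $t_{m-1,m+n-1}$, whose two marks are both latest;
- the step relation $t_{i,j}\to t_{i+1,j+1}$.

Represent traces by their initial points. One set quantifier then expresses that the second trace is reachable from the first by steps. This sentence holds in $T_{m,n}$ iff $m=n$.

Suppose a HyperQPTL sentence did the same. The set $T_{m,n}$ is uniformly S1S-definable from the interval $Z=[m,m+n)$, whose characteristic word is $0^m1^n0^\omega$. By Lemma 3 and (F1), some Büchi automaton would accept exactly $\{0^m1^m0^\omega:m\ge1\}$. Pumping the first block gives a contradiction.

Hence HyperQPTL < S1S[E], and Theorem A is proved. ∎

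## 5. Existential HyperCTL\*: proof of B(1)

Let φ be in negation normal form, with only existential quantifiers.

### 5.1 Only the full trees matter

For $c\in\Sigma$, the *full tree* $\mathcal U_c$ has the words in $c\Sigma^*$ as nodes, each labelled by its last letter.

Let $\mathcal T$ be any tree with root label $c$. Map each node to the word of labels on the way to it. This map $h:\mathcal T\to\mathcal U_c$ sends paths to paths and preserves labels. Paths that share a node have images that share its image. Therefore

$$\mathcal T,\Pi,i\models\psi\quad\Longrightarrow\quad\mathcal U_c,h\circ\Pi,i\models\psi$$

for every subformula ψ, by induction. Literals are preserved, the operators ∧, ∨, X, U, R are monotone, and the image of an existential witness is again a witness.

Thus **φ is satisfiable iff it holds in one of the finitely many trees $\mathcal U_c$.**

Each $\mathcal U_c$ is the unfolding of a finite complete graph, so the model-checking algorithm of [12] would now finish the proof. To keep the argument self-contained, we do the check directly. It needs no complementation of automata.

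### 5.2 Checking the full trees

We use the elementary product, projection and emptiness constructions for nondeterministic Büchi automata. We also use the breakpoint construction of Miyano and Hayashi [13], in the following form. A subset of ℕ is read as an extra track of bits.

**Lemma 4.** From a Büchi automaton for $L$, one can compute one for

$$L^\sharp=\{(w,A): w[i,\infty]\in L\text{ for every }i\in A\}.$$

*Proof.* Let the given automaton have states $Q$, initial state $q_0$, transition function δ and accepting set $Q_f$. The new states are pairs $(P,O)$ with $O\subseteq P\subseteq Q$, starting from $(\emptyset,\emptyset)$.

On reading a letter $d$ and a bit, first add $q_0$ to $P$ if the bit is 1. Then choose $g(q)\in\delta(q,d)$ for every $q\in P$ and move to

$$
\big(g(P),\,g(O)\setminus Q_f\big)\ \text{ if }O\ne\emptyset,\qquad
\big(g(P),\,g(P)\setminus Q_f\big)\ \text{ if }O=\emptyset.
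$$

Accept if $O$ is empty infinitely often.

Given an accepting run, the successive maps $g$ trace out a run of the original automaton from each $i\in A$. After $O$ is refilled, it cannot become empty until each run already started has visited $Q_f$. So all these runs are accepting.

Conversely, choose accepting runs from the positions $i\in A$, in increasing order. When a run first meets an earlier one, in the same state at the same time, let it follow that run forever. All runs remain accepting, and runs that meet stay together, so they define the maps $g$. Each refill of $O$ tracks finitely many accepting runs, so $O$ becomes empty again. ∎

Let ψ be a subformula under $k\ge1$ quantifiers. We build a Büchi automaton for a language $L(\psi)\subseteq(\Sigma^k)^\omega$ with this property: in any full tree, ψ holds at time $i$ iff the label sequences of the $k$ assigned paths, read from position $i$, form a word of $L(\psi)$.

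- **Literals.** Test the first letter.
- **Quantifiers.** In a full tree, the paths through a node realise every label sequence that begins with that node's label. To obtain $L(\exists\pi.\chi)$, keep the words of $L(\chi)$ whose tracks $k$ and $k+1$ begin with the same letter, and erase track $k+1$.
- **Operators.** Let ∘ be ∧, ∨, U or R. By monotonicity, $w\in L(\alpha\circ\beta)$ iff there are $A,B\subseteq\mathbb N$ such that $(w,A)\in L(\alpha)^\sharp$, $(w,B)\in L(\beta)^\sharp$, and the two bit tracks satisfy the LTL formula $A\circ B$. The last condition has an automaton with at most two states. Apply Lemma 4, product and projection. For $\mathrm X\alpha$, use one set $A$ and the condition $1\in A$.

An outermost subformula $\exists\pi.\chi$ holds in $\mathcal U_c$ iff $L(\chi)$ contains a word beginning with $c$. This is an emptiness test, and φ is a Boolean combination of such subformulas. ∎

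## 6. The other decidable fragments

Parts (2) and (4) extend the finite-witness argument of [4].

**Proof of B(2).** By a subtree we mean a nonempty union of paths. We claim that if a subformula ψ with $e$ existential quantifiers holds at $(\mathcal T,\Pi,i)$, then there are at most $e$ paths such that ψ stays true in every subtree containing them and the paths of Π.

If $e=0$, this holds because passing to a subtree only shrinks the ranges of universal quantifiers. By the syntactic restriction, this case covers universally quantified subformulas, left arguments of U and right arguments of R. For the remaining cases, use induction:

- For ∃, add the witness to the paths for its body.
- For ∧, take the union. For ∨, use a true disjunct. For X, use the next time.
- For $\alpha\,\mathrm U\,\beta$, use the paths for β at the time of fulfilment.
- For $\alpha\,\mathrm R\,\beta$, use no paths if β holds forever. Otherwise use the paths for α at the time of release.

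So a satisfiable sentence with $e$ existential quantifiers has a model that is a union of $n=\max(e,1)$ paths $p_1,\dots,p_n$, with repetitions allowed. This union has no other paths, since any path in it shares infinitely many nodes with some $p_j$.

Encode such a tree by one word. The proposition $a_j$ says that $p_j$ now carries $a$, and $s_{jk}$ says that $p_j$ and $p_k$ are now at the same node. The words that arise are exactly those satisfying these LTL conditions:

- $s$ is always an equivalence relation, with a single class at time 0;
- once $s_{jk}$ is false, it stays false;
- $s_{jk}$ implies $a_j\leftrightarrow a_k$ for all $a$.

To recover the tree from such a word, take the classes at time $i$ as the nodes of depth $i$.

Now eliminate the quantifiers from the outside in. When the current path is $p_j$ (take $j=1$ at the top), replace

$$\exists\pi.\chi\ \text{ by }\ \bigvee_k\big(s_{jk}\wedge\chi[\pi:=k]\big),\qquad
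\forall\pi.\chi\ \text{ by }\ \bigwedge_k\big(s_{jk}\to\chi[\pi:=k]\big),$$

and continue with current path $p_k$. What remains is LTL satisfiability, which is the one-quantifier case of B(1). ∎

**Proof of B(3).** Such a sentence stays true when traces are added. So it is satisfiable iff it holds in $\Sigma^\omega$. Apply Lemma 3 with θ true, and then (F1). ∎

**Proof of B(4).** All existential trace quantifiers lie in the initial existential block. Say there are $n\ge1$ of them, adding a dummy if necessary. Given a model, fix witnesses for that block and discard all other traces. The remaining trace quantifiers are universal, so the sentence stays true.

Apply Lemma 3 with θ saying that $t$ is one of $n$ parameter traces. Quantify the parameters existentially and use (F1). ∎

## 7. Undecidability: proof of Theorem C

The ∃\*∀\* proofs in [1] replace a universal quantifier by a conjunction over the existential variables. This presumes that each existential variable has a single witness. Under G, or after ∀q, it may need infinitely many. We use these witnesses as the rows of a tiling. Encoding rows by traces follows [5], and the ability of ∀q∃π to force many traces is also used in [6].

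A tile system is a finite set $D$ with relations $H,V\subseteq D^2$. For an initial segment $I$ of ℕ, a *tiling* is a map $f:I\times\mathbb N\to D$ such that

$$\big(f(i,j),f(i,j+1)\big)\in H,\qquad\big(f(i,j),f(i+1,j)\big)\in V$$

whenever these values are defined. Fact (F3) says that the following problems are undecidable.

- **Quadrant** [9]. Is there a tiling with $I=\mathbb N$?
- **Strip.** Given also $D_0,D_1\subseteq D$, are there an $n$ and a tiling with $I=\{0,\dots,n\}$, $f(0,0)\in D_0$ and $f(n,0)\in D_1$? This is the halting problem under the standard encoding of successive Turing machine configurations as rows (see [10]).

Take $AP=D$. Let $[d]_\pi$ say that the current label of π is exactly $\{d\}$, and let $\mathrm{blank}_\pi$ say that it is empty. Define

$$
\begin{aligned}
\mathrm{row}(\pi)&:=\mathrm{blank}_\pi\wedge\mathrm{XG}\bigvee_{(d,e)\in H}\big([d]_\pi\wedge\mathrm X[e]_\pi\big),\\
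\mathrm{fit}(\pi,\rho)&:=\mathrm{XG}\bigvee_{(d,e)\in V}\big([d]_\pi\wedge\mathrm X[e]_\rho\big),\\
\psi&:=\mathrm{row}(\pi)\wedge\big(\mathrm X\,\mathrm{row}(\rho)\to\mathrm{fit}(\pi,\rho)\big).
\end{aligned}
$$

Call a path or trace an *$i$-row* if it satisfies row at time $i$. Then $i$ is its last blank position, so $i$ is unique. Its $j$-th tile is the one at position $i+1+j$. For an $i$-row and an $(i+1)$-row, fit holds at time $i$ iff their $j$-th tiles are $V$-related for every $j$.

The four sentences are

$$
\begin{aligned}
\Phi_1&:=\exists\sigma.\,\mathrm G\,\exists\pi\forall\rho.\,\psi,\\
\Phi_2&:=\forall q\,\exists\pi\forall\rho.\ \big(\mathrm Fq\to\mathrm F(q\wedge\psi)\big),\\
\Phi_3&:=\forall\pi\exists\rho.\ \mathrm F\big(\mathrm{row}(\pi)\wedge\mathrm X\,\mathrm{row}(\rho)\wedge\mathrm{fit}(\pi,\rho)\big),\\
\Phi_4&:=\Big(\forall\rho.\ \mathrm{row}(\rho)\to\mathrm X\bigvee_{d\in D_0}[d]_\rho\Big)\\
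&\qquad\wedge\ \exists\sigma.\Big((\exists\pi\forall\rho.\psi)\ \mathrm U\ \exists\pi.\big(\mathrm{row}(\pi)\wedge\mathrm X\bigvee_{d\in D_1}[d]_\pi\big)\Big).
\end{aligned}
$$

We show that each of $\Phi_1,\Phi_2,\Phi_3$ is satisfiable iff the quadrant problem has a solution, and that $\Phi_4$ is satisfiable iff the strip problem has one.

**From tilings to models.** Given a tiling $f$, put

$$t_i=\emptyset^{\,i+1}\,\{f(i,0)\}\,\{f(i,1)\}\cdots\qquad(i\in I).$$

Form a tree from a blank path, the spine, and one path $p_i$ with trace $t_i$ for each $i\in I$, which leaves the spine just after depth $i$. The tree has no other paths, and $p_i$ is its only $i$-row. Hence ψ holds at time $i$ for $\pi=p_i$ and every ρ. With σ the spine, this tree satisfies $\Phi_1$ in the quadrant case and $\Phi_4$ in the strip case.

In the quadrant case, the set $\{t_i:i\in\mathbb N\}$ satisfies $\Phi_2$: for nonempty $q$, choose $i\in q$ and $\pi=t_i$. It satisfies $\Phi_3$ by answering $t_i$ with $t_{i+1}$. For a tree model of $\Phi_3$, join the $t_i$ at the root only.

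**From models to tilings.**

1. In a model of $\Phi_1$, fix σ and let $p_i$ witness ∃π at time $i$. Then $p_i$ is an $i$-row. Both $p_i$ and $p_{i+1}$ agree with σ up to depth $i$, so ∀ρ at time $i$ ranges over $p_{i+1}$. Hence $\mathrm{fit}(p_i,p_{i+1})$ holds at time $i$, and the rows tile the quadrant.
2. In a model of $\Phi_2$, let $p_i$ witness ∃π for $q=\{i\}$. Then $p_i$ is an $i$-row. Taking $\rho=p_{i+1}$ gives the same conclusion.
3. In a model of $\Phi_3$, start with any trace or path and repeatedly take a witness for ∃ρ. By uniqueness of the row index, this gives an $i$-row, an $(i+1)$-row, and so on, for some $i$. Each fits the next, so they tile the quadrant.
4. In a model of $\Phi_4$, let the until be fulfilled at time $n$. The argument for $\Phi_1$ gives fitting rows $p_0,\dots,p_n$. The first begins with a tile of $D_0$ and the last with a tile of $D_1$, so they solve the strip problem. ∎
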